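\documentclass[10pt]{amsart}
\usepackage{amssymb,amscd}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\bD}{\mathbf D}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\td}{\operatorname{td}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\ext}{\operatorname{ext}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\Mov}{\operatorname{Mov}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
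\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Birational maps and Fourier-Mukai transforms]
{A short proof that birational maps of moduli spaces of sheaves on K3 surfaces
come from Fourier-Mukai transforms.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yoshioka proved that, for K3 surfaces of Picard number 1, every birational map
between moduli spaces of stable sheaves comes from a covariant or contravariant
Fourier-Mukai transform. We give a short proof, valid for every Picard number.
\end{abstract}

\maketitle

\section{Introduction}

All K3 surfaces in this note are complex and projective. For such a surface $X$
we write $\bD(X)$ for the bounded derived category of coherent sheaves, and we
equip $H^*(X,\Z)$ with its weight 2 Hodge structure and with the Mukai pairing
$$
\langle (r,\xi,a),(r',\xi',a')\rangle=(\xi\cdot\xi')-ra'-ar'.
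$$
The algebraic classes form an even lattice $\Lambda_X$ of signature
$(2,\rho(X))$. It contains the Mukai vectors $v(E)=\ch(E)\sqrt{\td_X}$, and
$\chi(E,F)=-\langle v(E),v(F)\rangle$.

Throughout, $v\in\Lambda_X$ is a primitive vector with $\langle v^2\rangle>0$
which is positive (it has positive rank, or rank 0 and effective first Chern
class), and $H$ is an ample divisor which is general with respect to $v$. The
last condition is automatic if $\Pic(X)=\Z H$. The same conventions apply to
$X',v',H'$; we comment on them in the appendix. The moduli space $M_H(v)$ of
stable sheaves is then a projective manifold of $K3^{[n]}$-type of dimension
$\langle v^2\rangle+2$, and Mukai's homomorphism
$\theta_v:v^\perp\to H^2(M_H(v),\Z)$ is a Hodge isometry \cite{Y1}.

A Fourier-Mukai transform $\Phi:\bD(X)\to\bD(X')$ is either an equivalence (the
covariant case, $\epsilon(\Phi):=1$) or an equivalence followed by the derived
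dual $\cD_{X'}$ (the contravariant case, $\epsilon(\Phi):=-1$). Its action on
the Mukai lattices is denoted by $\overline\Phi$.

Bayer and Macr\`i \cite[Cor. 1.3]{BM2} showed that if $M_H(v)$ and $M_{H'}(v')$
are birational, then \emph{some} birational map between them comes from a
Fourier-Mukai transform. The main theorem of Yoshioka's paper \cite{Y2} says
that, when $\Pic(X)=\Z H$, the action $\varphi_*$ of \emph{any} birational map
$\varphi$ is obtained in this way. We shall give a simpler proof of that
theorem. It does not use the assumption on $\Pic(X)$.

\begin{thm}\label{thm:main}
For every birational map $\varphi:M_H(v)\dashrightarrow M_{H'}(v')$ there exists
a covariant or contravariant Fourier-Mukai transform $\Phi:\bD(X)\to\bD(X')$
with the following properties.
\begin{enumerate}
\item[(1)] $\Phi(E)\cong\varphi(E)$ for all $E\in M_H(v)$ outside a closed
subset of codimension at least 2.
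\item[(2)] $\overline\Phi(v)=v'$, and the following diagram commutes.
$$
\begin{CD}
v^\perp @>{\epsilon(\Phi)\overline\Phi}>> {v'}^\perp\\
@V{\theta_v}VV @VV{\theta_{v'}}V\\
H^2(M_H(v),\Z) @>{\varphi_*}>> H^2(M_{H'}(v'),\Z)
\end{CD}
$$
\end{enumerate}
\end{thm}

The case $v=v'=(1,0,1-n)$ gives the next statement, which is proved in \cite{Y2}
for surfaces without $(-2)$-curves.

\begin{cor}
For any K3 surface $X$ and any $n\geq2$, every birational automorphism of
$\Hilb_X^n$ comes from a covariant or contravariant Fourier-Mukai transform.
\end{cor}

As in \cite{BM2} and \cite{Y2}, we begin by extending $\varphi_*$ to an isometry
$f$ of Mukai lattices. In \cite{Y2}, $f$ is then realized by a universal family
of stable sheaves, and stability is followed along an explicit path of geometric
stability conditions. This requires a description of the Gieseker chamber of the
family, and case distinctions according to its rank and to the signs of several
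intersection numbers. The path may also meet totally semistable walls, where the
wall crossing autoequivalences of \cite{BM2} are needed.

We choose a different path, and all of these steps disappear. Consider only the
central charges
$$
Z=\langle v+ib,\ \cdot\ \rangle,\qquad \langle b,v\rangle=0 .
$$
The Gieseker chambers contain such central charges $v+ib_0$ and $v'+ib'$, with
$b_0$ and $b'$ ample. We move $b$ along the straight segment from $b_0$ to
$f^{-1}(b')$, which lies in the movable cone. The point is that, for these
central charges, \emph{a semistable object $A$ with the same phase as $v$
automatically satisfies $\langle v(A),v\rangle>0$}. This inequality and an
elementary estimate show that each wall on the segment destabilizes only a locus
of codimension at least 2. So a general sheaf in $M_H(v)$ stays stable all the
way. At the end of the segment, the derived Torelli theorem and Bridgeland's
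covering theorem provide $\Phi$.

Several ingredients have appeared before. Lifting isometries together with a
stability condition by means of the covering theorem is a method of Huybrechts
\cite{Hu}. Central charges in the span of $v$ and an ample class were used by
Beckmann and Oberdieck \cite[proof of Prop. 1.4]{BO} to lift finite groups of
symplectic automorphisms. Li, Yu and Zhang also use central charges $v+ib$, for
$\langle v^2\rangle=2$ \cite[sect. 2]{LYZ}. Building on the wall crossing
theorems of \cite{BM2}, they lift automorphisms of Bridgeland moduli spaces to
(anti-)autoequivalences, and they have a somewhat weaker lifting result for
birational automorphisms \cite[Prop. 5.4]{LYZ}. The role of the sign of
$\langle v(A),v\rangle$ for spherical $A$ was discovered by Bayer and Macr\`i
\cite[Thm. 5.7, sect. 6]{BM2}, and our Lemma \ref{lem:codim} is in the spirit of
their estimates for minimal classes. We prove it directly. We use no result of
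\cite{Y2}, and we invoke neither the classification of walls nor the wall
crossing equivalences of \cite{BM2}.

Sections \ref{sect:sheaves} and \ref{sect:stab} state the known results which we
use. The argument itself is in section \ref{sect:path}, and Theorem
\ref{thm:main} is deduced in section \ref{sect:proof}.

\section{Moduli spaces of sheaves.}\label{sect:sheaves}

{\bf Notation.}
\begin{enumerate}
\item For $x=(x_0,x_1,x_2)$ we set
$x^\vee:=\overline{\cD}_X(x)=(x_0,-x_1,x_2)$.
\item $N_v:=\{b\in\Lambda_X\otimes\R\mid\langle b,v\rangle=0\}$. We call
$b\in N_v$ \emph{very general} if $b^\perp\cap\Lambda_X=\Z v$. This excludes
countably many hyperplanes of $N_v$.
\item An open subset of a smooth variety is \emph{big} if its complement has
codimension at least 2. Restriction to a big open subset is an isomorphism on
$H^2$.
\item $\hom$ and $\ext^k$ are the dimensions of $\Hom$ and $\Ext^k$.
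\end{enumerate}

\subsection{Birational maps and the movable cone.}

A birational map $\varphi:M_H(v)\dashrightarrow M_{H'}(v')$ is an isomorphism
between big open subsets, because both canonical bundles are trivial. This
defines $\varphi_*$ on $H^2$ and shows that $\varphi_*$ identifies the movable
cones.

\begin{thm}\label{thm:markman}
\begin{enumerate}
\item[(1)] {\rm(Markman \cite[sect. 3.1, 9.1]{Ma})} The map
$\theta_{v'}^{-1}\circ\varphi_*\circ\theta_v$ extends to a Hodge isometry
$f:H^*(X,\Z)\to H^*(X',\Z)$. Necessarily $f(v)=\pm v'$.
\item[(2)] {\rm(\cite[Prop. 10]{Be}, \cite[Thm. 2.1]{HT})} An automorphism of
$M_H(v)$ which acts trivially on $H^2$ is the identity.
\end{enumerate}
\end{thm}

Let $\cU$ be the set of $u\in\Lambda_X$ such that
$$
\bigl(\langle u^2\rangle,\langle u,v\rangle\bigr)=(-2,0),\ (0,1)\ \text{ or }\ (0,2).
$$
We need one half of the description of the movable cone. The description is due
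to Markman, whose proof uses no stability conditions; we quote it in the form
given by Bayer and Macr\`i.

\begin{thm}[{\cite[sect. 6, 9.2]{Ma}, \cite[Thm. 12.3]{BM2}}]\label{thm:mov}
Let $C_v\subset N_v$ be the open convex cone which $\theta_v$ maps onto the
interior of $\Mov(M_H(v))$. Every $b\in C_v$ satisfies $\langle b^2\rangle>0$
and $\langle b,u\rangle\neq0$ for all $u\in\cU$.
\end{thm}

\subsection{Functoriality of $\theta_v$.}

The following fact is well known (cf. \cite[sect. 2]{Y1}).

\begin{lem}\label{lem:theta}
Suppose that a Fourier-Mukai transform $\Phi$ defines an isomorphism
$\psi:U\to U'$, $E\mapsto\Phi(E)$, between big open subsets of $M_H(v)$ and
$M_{H'}(v')$. Then
$\psi_*\circ\theta_v=\theta_{v'}\circ\epsilon(\Phi)\overline\Phi$ on $v^\perp$.
\end{lem}

\begin{proof}
Let $\mathcal E$ be a quasi-universal family of similitude $m$ on $X\times U$,
and let $e$ be the K\"unneth component of $\frac1m\ch(\mathcal E)\sqrt{\td_X}$
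in $H^*(X,\Q)\otimes H^2(U,\Q)$. By definition,
$\theta_v(x)|_U=-\langle x,e\rangle$, whichever $\mathcal E$ is chosen. Applying
$\Phi$ to $\mathcal E$ gives a quasi-universal family on $X'\times U'$. An
equivalence $\Psi$ replaces $e$ by $(\overline\Psi\otimes1)e$, by
Grothendieck-Riemann-Roch. The derived dual acts by $(-1)^k$ in degree $2k$, so
it replaces $e$ by $-(\overline{\cD}\otimes1)e$. Since $\overline\Psi$ and
$\overline{\cD}$ are isometries, the claim follows.
\end{proof}

\section{Stability conditions.}\label{sect:stab}

\subsection{The covering theorem.}

For a stability condition $\sigma=(Z_\sigma,\cP_\sigma)$ on $\bD(X)$ we write
$Z_\sigma=\langle\Omega_\sigma,v(\,\cdot\,)\rangle$ with
$\Omega_\sigma\in\Lambda_X\otimes\C$. The semistable objects of phase $\phi$
form an abelian category $\cP_\sigma(\phi)$ of finite length, whose simple
objects are the stable ones. Let $\Stab^\dagger(X)$ be Bridgeland's
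distinguished component of the space of stability conditions.

The vectors of $\Lambda_X\otimes\C$ whose real and imaginary parts span a
positive definite plane form an open set with two components. Let $P^+(X)$ be
the one containing $e^{iH}$, and let $P_0^+(X)\subset P^+(X)$ consist of the
vectors which are orthogonal to no $(-2)$-vector of $\Lambda_X$.

\begin{thm}\label{thm:cover}
\begin{enumerate}
\item[(1)] {\rm(\cite[Thm. 1.1]{Br})} The map $\Stab^\dagger(X)\to P_0^+(X)$,
$\sigma\mapsto\Omega_\sigma$, is a Galois covering. Its deck transformations are
given by autoequivalences which act trivially on $H^*(X,\Z)$.
\item[(2)] {\rm(Derived Torelli theorem, \cite[Thm. 2.12]{BM2}; see also
\cite[Prop. 7.9]{Hm})} A Hodge isometry $H^*(X,\Z)\to H^*(X',\Z)$ which maps
$P^+(X)$ to $P^+(X')$ is induced by an equivalence which maps
$\Stab^\dagger(X)$ to $\Stab^\dagger(X')$.
\item[(3)] {\rm(cf. \cite[Prop. 2.11]{BM2})} For $\sigma\in\Stab^\dagger(X)$
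with $\Omega_\sigma=a+ib$, the dual stability condition $\sigma^\vee$, given by
$\Omega_{\sigma^\vee}=a^\vee-ib^\vee$ and
$\cP_{\sigma^\vee}(\phi)=\cD_X(\cP_\sigma(-\phi))$, belongs to
$\Stab^\dagger(X)$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:lift}
Let $\tau\in\Stab^\dagger(X)$ and $\tau'\in\Stab^\dagger(X')$, and let $g$ be a
Hodge isometry of the Mukai lattices with $g(\Omega_\tau)=\Omega_{\tau'}$. Then
there is an equivalence $\Psi$ with $\overline\Psi=g$ and $\Psi(\tau)=\tau'$.
\end{cor}

\begin{proof}
The isometry $g$ maps one point of $P^+(X)$, hence all of it, to $P^+(X')$. Lift
$g$ by (2), and correct the lift by a deck transformation using (1).
\end{proof}

\subsection{Moduli of stable objects.}

The action of $\C$ on $\Stab^\dagger(X)$ allows us to normalize the phase of $v$
to be 0.

\begin{defn}
We set $S_v:=\{\sigma\in\Stab^\dagger(X)\mid
\langle\Omega_\sigma,v\rangle\in\R_{>0}\}$, so that
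$\operatorname{Im}\Omega_\sigma\in N_v$ for $\sigma\in S_v$. We denote by
$M_\sigma(v)$ the moduli space of $\sigma$-stable objects of phase 0 with Mukai
vector $v$. We call $\sigma\in S_v$ \emph{general} if every object of
$\cP_\sigma(0)$ with Mukai vector $v$ is stable.
\end{defn}

If $\operatorname{Im}\Omega_\sigma$ is very general, then $\sigma$ is general,
since every nonzero object of $\cP_\sigma(0)$ has its Mukai vector in
$\Z_{>0}v$.

\begin{thm}\label{thm:moduli}
\begin{enumerate}
\item[(1)] {\rm(\cite[sect. 9]{Br})} For a fixed object with Mukai vector $v$,
stability is an open and semistability is a closed condition on $\sigma$. As
$\sigma$ varies in a compact subset of $S_v$, the subobjects in $\cP_\sigma(0)$
of the objects with Mukai vector $v$ have only finitely many Mukai vectors.
\item[(2)] {\rm(\cite[Thm. 1.4]{To}, \cite[sect. 6]{BM1})} The objects of
$\cP_\sigma(0)$ with any given Mukai vector form an Artin stack of finite type
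over $\C$. Stability is an open condition in families.
\item[(3)] {\rm(\cite[Thm. 1.3, sect. 6, 7]{BM1})} For general $\sigma\in S_v$,
the space $M_\sigma(v)$ is a projective irreducible symplectic manifold of
dimension $\langle v^2\rangle+2$ and Picard number $\rho(X)+1$, with tangent
space $\Ext^1(E,E)$ at $E$. The class
$\theta_v(\operatorname{Im}\Omega_\sigma)$ is ample on it.
\item[(4)] {\rm(\cite[sect. 14]{Br}, \cite[sect. 6]{To})} There is a nonempty
open subset of $S_v$, the Gieseker chamber, on which $M_\sigma(v)=M_H(v)$.
\end{enumerate}
\end{thm}

Here $\theta_v$ has the sign fixed in the proof of Lemma \ref{lem:theta}, which
is that of \cite{Y2}. By (1), \emph{$M_\sigma(v)$ is constant along any path of
general stability conditions in $S_v$}: the parameters at which a given object
is stable of phase 0 form an open and closed set.

\section{Central charges of the form $v+ib$.}\label{sect:path}

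\subsection{The Gieseker chamber.}

\begin{lem}\label{lem:start}
There is $\tau\in S_v$ such that $M_\tau(v)=M_H(v)$ and $\Omega_\tau=v+ib$, where
$b$ is very general and $\theta_v(b)$ is ample.
\end{lem}

\begin{proof}
Take $\sigma$ in the Gieseker chamber such that $\Omega_\sigma=a+ib$ with $b$
very general. Then $\theta_v(b)$ is ample. Consider the segment
$$
\Omega_t=(1-t)a+tv+ib,\qquad 0\leq t\leq1 .
$$
The real space $b^\perp$ has signature $(1,\rho(X))$. The vector $v$ and the
orthogonal projection of $a$ to $b^\perp$ have positive squares, and their
product is $\langle a,v\rangle>0$. So they lie in the same half of the positive
cone of $b^\perp$. This half is convex, hence $\Omega_t\in P^+(X)$. As $b$ is
very general, it is orthogonal to no $(-2)$-vector, and
$\Omega_t\in P_0^+(X)$. By Theorem \ref{thm:cover} (1), the segment lifts to a
path in $S_v$ starting at $\sigma$. All of its points are general, so its end
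point $\tau$ satisfies $M_\tau(v)=M_\sigma(v)$.
\end{proof}

\subsection{The strictly semistable locus.}

\begin{lem}\label{lem:codim}
Let $\tau\in S_v$ satisfy $\Omega_\tau=v+ib$ with $b\in C_v$. Let $\sigma\in S_v$
be general, and assume that
\begin{equation}\label{eq:near}
M_\sigma(v)\subset\cP_\tau(0)\subset\cP_\sigma((-\tfrac12,\tfrac12]).
\end{equation}
Then the $\tau$-stable objects form a big open subset of $M:=M_\sigma(v)$.
\end{lem}

\begin{proof}
Let $E\in M$ be an object which is not $\tau$-stable. Subobjects and quotients
are taken in $\cP_\tau(0)$. Between objects of this category, $\Ext^k$ vanishes
for $k<0$, and hence for $k>2$ by Serre duality.

\smallskip
{\it Step 1. There is an exact sequence}
\begin{equation}\label{eq:seq}
0\to A\xrightarrow{\ \iota\ }E\xrightarrow{\ p\ }B\to0
\quad\text{\it with}\quad \End(A)=\End(B)=\C .
\end{equation}
The function $d:=\operatorname{Im}Z_\sigma$ is additive, and $d(E)=0$. By
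\eqref{eq:near} and the $\sigma$-stability of $E$, it is negative on the proper
nonzero subobjects of $E$, and positive on the proper nonzero quotients. It
takes finitely many values on them, as $E$ has finite length. Choose a proper
nonzero subobject $A$ with $d(A)$ maximal. Then $B:=E/A$ has $d(B)$ minimal among
the proper nonzero quotients.

If $A$ had a nonzero endomorphism which is not invertible, its kernel $K$ and its
image $I$ would be proper nonzero subobjects of $E$, and we would get
$d(K)=d(A)-d(I)>d(A)$. If $B$ had one, its cokernel $Q$ and its image $I$ would
be proper nonzero quotients of $E$, and we would get $d(Q)=d(B)-d(I)<d(B)$. Both
are impossible. Thus $\End(A)$ and $\End(B)$ are finite-dimensional division
algebras over $\C$, and so equal $\C$.

\smallskip
{\it Step 2. The vectors $w_1:=v(A)$ and $w_2:=v(B)$ satisfy
$\langle w_1,w_2\rangle\geq3$.}

By Step 1 and Serre duality, $\langle w_j^2\rangle\geq-2$. Since $Z_\tau(A)$ and
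$Z_\tau(B)$ are positive real numbers and $\Omega_\tau=v+ib$, we have
$$
\langle w_j,v\rangle>0,\qquad\langle w_j,b\rangle=0\qquad(j=1,2).
$$
In particular $w_j\notin\cU$, by Theorem \ref{thm:mov}. Now
$$
\langle w_1,w_2\rangle=\langle w_j,v\rangle-\langle w_j^2\rangle .
$$
This is at least 3 if $\langle w_j^2\rangle=-2$ for some $j$. It is also at least
3 if $\langle w_j^2\rangle=0$ for some $j$, because $w_j\notin\cU$. Otherwise
both squares are at least 2, and $w_1,w_2$ lie in the same half of the positive
cone of $b^\perp$ as $v$. They are not proportional, since $d(A)\neq0=d(E)$. As
$b^\perp$ has signature $(1,\rho(X))$, we get
$\langle w_1,w_2\rangle>\sqrt{\langle w_1^2\rangle\langle w_2^2\rangle}\geq2$.

\smallskip
{\it Step 3. The following composition has rank at least 2:}
$$
\mu:\Ext^1(E,E)\xrightarrow{\ \iota^*\ }\Ext^1(A,E)
\xrightarrow{\ p_*\ }\Ext^1(A,B).
$$
The cokernel of $\iota^*$ is the kernel of $\Ext^2(B,E)\to\Ext^2(E,E)$, which is
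dual to $\Hom(E,B)/\C p$. Its dimension is at most $\hom(A,B)$, because
$\hom(E,B)\leq\hom(B,B)+\hom(A,B)$. The cokernel of $p_*$ embeds in
$\Ext^2(A,A)\cong\C$. Therefore
$$
\rk\mu\geq\ext^1(A,B)-\hom(A,B)-1\geq-\chi(A,B)-1
=\langle w_1,w_2\rangle-1\geq2 .
$$

\smallskip
{\it Step 4. Conclusion.} We pass from ranks to codimensions as one does for
Harder-Narasimhan strata (cf. \cite{DL}).

Choose a sequence \eqref{eq:seq} for each $E\in M$ which is not $\tau$-stable. By
Theorem \ref{thm:moduli} (1) and (2), there is an affine scheme $Y$ of finite
type, with a family $\mathcal A$ of objects of $\cP_\tau(0)$ and a family
$\mathcal E$ of objects of $M$, in which all the pairs $(A,E)$ occur. Since there
are no negative $\Ext$ groups on the fibres,
$\mathbf Rp_{Y*}\mathbf R\mathcal Hom(\mathcal A,\mathcal E)$ is represented by a
complex of vector bundles $K^0\to K^1\to\cdots$ in nonnegative degrees. Let $T$
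be the closed subscheme of the total space of $K^0$ on which the differential
vanishes. It carries a tautological morphism $\mathcal A_T\to\mathcal E_T$, and
each chosen $\iota:A\to E$ is its fibre at some point $x\in T$. Let $q:T\to M$ be
the morphism defined by $\mathcal E_T$.

A tangent vector to $T$ at such a point $x$ gives first order deformations of $A$
and $E$ to which $\iota$ extends. Their classes $\eta\in\Ext^1(A,A)$ and
$\xi\in\Ext^1(E,E)$ thus satisfy $\xi\circ\iota=\iota[1]\circ\eta$, whence
$\mu(\xi)=(p\circ\iota)[1]\circ\eta=0$. By Step 3, the differential of $q$ at $x$
has rank at most $\dim M-2$. In characteristic 0, the points at which the
differential of a morphism of schemes of finite type has rank at most $r$ are
mapped into a closed subset of dimension at most $r$
\cite[III, Prop. 10.6]{Hs}. So the objects of $M$ which are not $\tau$-stable lie
in a closed subset of codimension at least 2.
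\end{proof}

\subsection{Segments in the movable cone.}

\begin{prop}\label{prop:segment}
Let $b_0,b_1\in C_v$ be very general, and let $\tau_0\in S_v$ satisfy
$\Omega_{\tau_0}=v+ib_0$. Then there is $\tau_1\in S_v$ with
$\Omega_{\tau_1}=v+ib_1$ such that $M_{\tau_0}(v)$ and $M_{\tau_1}(v)$ have big
open subsets which parametrize the same objects.
\end{prop}

\begin{proof}
We set $b_t:=(1-t)b_0+tb_1\in C_v$ for $0\leq t\leq1$. By Theorem \ref{thm:mov},
$\langle b_t^2\rangle>0$, and no $(-2)$-vector is orthogonal to both $v$ and
$b_t$. Hence $v+ib_t$ is a path in $P_0^+(X)$. It lifts to a path $\tau_t$ in
$S_v$ starting at $\tau_0$, whose two end points are general.

If $\tau_t$ is not general, then some object of $\cP_{\tau_t}(0)$ with Mukai
vector $v$ has a proper nonzero subobject. The Mukai vector $w$ of this subobject
satisfies $\langle w,b_t\rangle=0$ and
$0<\langle w,v\rangle<\langle v^2\rangle$. Thus $w\notin\Z v$, so
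$\langle w,b_0\rangle\neq0$, and $w$ determines $t$. By Theorem
\ref{thm:moduli} (1), there are only finitely many such $t$. On each of the
remaining intervals, the moduli space is constant.

Let $t$ be one of these values, and let $\sigma=\tau_s$ with $s\neq t$ close to
$t$, on either side. The first inclusion of \eqref{eq:near} holds for
$\tau=\tau_t$ because semistability is closed, and the second by the definition
of the topology on $\Stab^\dagger(X)$. Since stability is open, we also have
$M_{\tau_t}(v)\subset M_\sigma(v)$. By Lemma \ref{lem:codim}, $M_{\tau_t}(v)$ is
a big open subset of the moduli spaces on both sides of $t$. Intersecting these
finitely many open subsets, we see that the objects which are stable of phase 0
along the whole path form a big open subset of both $M_{\tau_0}(v)$ and
$M_{\tau_1}(v)$.
\end{proof}

\section{Lifting birational maps.}\label{sect:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
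Let $f$ be the isometry of Theorem \ref{thm:markman} (1). Lemma \ref{lem:start}
gives stability conditions $\tau_0$ on $X$ and $\tau'$ on $X'$ with
$$
M_{\tau_0}(v)=M_H(v),\quad\Omega_{\tau_0}=v+ib_0,\qquad
M_{\tau'}(v')=M_{H'}(v'),\quad\Omega_{\tau'}=v'+ib',
$$
where $b_0$ and $b'$ are very general and correspond to ample classes. The vector
$b_1:=f^{-1}(b')$ is very general. It lies in $C_v$, because $\varphi_*$
identifies the movable cones. Let $\tau_1$ be given by Proposition
\ref{prop:segment}.

If $f(v)=v'$, then $f(\Omega_{\tau_1})=\Omega_{\tau'}$. Corollary \ref{cor:lift}
gives an equivalence $\Phi$ with $\overline\Phi=f$ and $\Phi(\tau_1)=\tau'$.

If $f(v)=-v'$, then $g:=-\overline{\cD}_{X'}\circ f$ maps $\Omega_{\tau_1}$ to
${v'}^\vee-i{b'}^\vee=\Omega_{{\tau'}^\vee}$. Corollary \ref{cor:lift} gives an
equivalence $\Psi$ with $\overline\Psi=g$ and $\Psi(\tau_1)={\tau'}^\vee$, and we
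set $\Phi:=\cD_{X'}\circ\Psi$.

In both cases $\epsilon(\Phi)\overline\Phi=f$ and $\overline\Phi(v)=v'$, and
$\Phi$ identifies the $\tau_1$-stable objects of phase 0 with the $\tau'$-stable
objects of phase 0. Since $\Phi$ and its inverse act on families, $\Phi$ defines
an isomorphism $M_{\tau_1}(v)\cong M_{H'}(v')$. By the choice of $\tau_1$, the
rule $E\mapsto\Phi(E)$ is therefore an isomorphism $\psi$ between big open subsets
of $M_H(v)$ and $M_{H'}(v')$. Lemma \ref{lem:theta} gives
$$
\psi_*\circ\theta_v=\theta_{v'}\circ f=\varphi_*\circ\theta_v ,
$$
which proves (2) and shows that $\psi_*=\varphi_*$.

Finally, the birational map $\varphi^{-1}\circ\psi$ acts trivially on $H^2$. It
fixes an ample class, so it is an automorphism. By Theorem \ref{thm:markman} (2)
it is the identity. Thus $\psi=\varphi$, which proves (1).
\end{proof}

\begin{rem}
Let $\Phi_1$ be any Fourier-Mukai transform with
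$\epsilon(\Phi_1)=\epsilon(\Phi)$ and $\epsilon(\Phi_1)\overline\Phi_1=f$. Then
$\Phi\circ\Phi_1^{-1}$ is an autoequivalence of $\bD(X')$ which acts trivially on
the Mukai lattice. So the correction of $\Phi_1$ discussed in the introduction of
\cite{Y2} can be chosen cohomologically trivial for every Picard number.
\end{rem}

\section{Appendix}

We compare our conventions with the wording of the main theorem of \cite{Y2},
which mentions only that $v$ and $v'$ are positive and that $\Pic(X)=\Z H$.

\begin{rem}
Primitivity of the Mukai vectors and the inequality $\langle v^2\rangle>0$ are
tacit hypotheses in \cite{Y2}. There $\theta_v$ is defined only for primitive
vectors, and the proof starts from Theorem \ref{thm:markman} (1). The inequality
cannot be omitted. For $v=v'=(1,0,1)$ both moduli spaces are points, whatever $X$
and $X'$ are. For $\Pic(X)=\Z H$, $(H^2)=8$ and $v=(2,H,2)$, the K3 surface
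$X':=M_H(v)$ equals $M_{H'}(0,0,1)$, but no Hodge isometry sends $v$ to
$(0,0,1)$, because $\langle v,\Lambda_X\rangle=2\Z$.
\end{rem}

\begin{rem}
If $\Pic(X)=\Z H$, then the generality of $H'$ is automatic as well. Indeed, let
$H'$ be arbitrary, and suppose that $M_{H'}(v')$ is birational to $M_H(v)$. A
sheaf in $M_{H'}(v')$ is stable for a stability condition $\sigma'$ near the large
volume limit (\cite[sect. 14]{Br}, \cite[sect. 6]{To}), and by openness we may
take $\sigma'$ general. Then $M_{\sigma'}(v')$ shares a nonempty open subset with
$M_{H'}(v')$, so it is birational to $M_H(v)$. Comparing Picard numbers by Theorem
\ref{thm:moduli} (3), we get $\rho(X')=1$. Hence $H'$ is general.
\end{rem}

\end{document}
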